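\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Improved bounds for equations in dense Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Sidon subset of $[N]$ with no solution in distinct variables to a
given translation-invariant equation in five or more variables has size at most
$N^{1/2}\exp(-(\log\log N)^{1/3-o(1)})$. The previous exponent was $1/7$. Our
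proof applies uniformly to sets in which each non-zero difference occurs at most
$g$ times, and in this generality we show that the exponent cannot exceed $1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a finite set $S$ of integers, let $r_S(n)$ count the pairs $(x,x')\in S^2$
with $x-x'=n$, and let $E(S):=\sum_n r_S(n)^2$. One calls $S$ a \emph{Sidon} set
when $r_S(n)\leq1$ for all $n\neq0$, in which case $E(S)\leq2|S|^2$. The largest
Sidon subsets of $[N]$ have $(1+o(1))N^{1/2}$ elements. We are interested in how
large such a set can be if it avoids an equation
\begin{equation}\label{equation}
a_1x_1+\dots+a_sx_s=0,\qquad a_i\in\Z\setminus\{0\},\quad a_1+\dots+a_s=0.
\end{equation}

Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that for $s=5$ a Sidon set with
no solution in distinct variables has size $o(N^{1/2})$. For all $s\geq5$,
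Prendiville \cite{Pre} saved a factor of $\log\log N$, by means of a counting
theorem for sets whose energy is close to that of a Sidon set. Ko\'sciuszko
\cite{Kos} raised the saving to $\exp(c(\log\log N)^{1/7})$, and Jing, Pohoata
and Xu \cite{JPX} extended this to $K_{s,t}$-free sets. We know of no stronger
bound in the literature. To state ours, write
\[
\cL(\delta):=L^3(\log L)^4,\qquad\text{where }L=3+\log(1/\delta).
\]

\begin{theorem}\label{main}
Fix an equation \eqref{equation} with $s\geq5$. Let $0<\delta\leq1$ and
$\eta\geq0$, and let $S\subset[N]$ be such that
\[
|S|\geq\delta N^{1/2}\quad\text{and}\quad E(S)\leq(2+\eta)|S|^2.
\]
Then either
\[
N\leq\exp\exp\big(O_{a_i}(\cL(\delta))\big),\quad\text{or}\quad
\eta\geq\exp\big(-\exp(O_{a_i}(\cL(\delta)))\big),
\]
or the number of solutions to \eqref{equation} in distinct elements of $S$ is at
least
\[
\exp\big(-O_{a_i}(\cL(\delta))\big)N^{\frac s2-1}.
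\]
\end{theorem}

The main theorem of \cite{Pre} has $1/\delta$ in all three places where we have
$\cL(\delta)$, and the counting result of \cite{Kos} replaces this by
$\log^7(2/\delta)$. The same argument gives the following, in which Sidon sets
correspond to $g=1$.

\begin{corollary}\label{sidon bound}
Fix an equation \eqref{equation} with $s\geq5$, and let $N$ be large in terms of
the $a_i$. Let $g\geq1$, and suppose that $S\subset[N]$ has $r_S(n)\leq g$ for
all $n\neq0$. If \eqref{equation} has no solution in distinct elements of $S$,
then
\[
|S|\leq(gN)^{1/2}\exp\bigg(-c\,\frac{(\log\log N)^{1/3}}{(\log\log\log N)^{4/3}}\bigg),
\]
where $c>0$ depends only on the $a_i$.
\end{corollary}

These results rest on a new count of solutions in dense sets, for which four
variables suffice.

\begin{theorem}\label{dense}
Fix an equation \eqref{equation} with $s\geq4$ and a prime $p>\sum_i|a_i|$. If
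$0<\alpha\leq1$ and $A\subset\Z/p\Z$ has at least $\alpha p$ elements, then
\eqref{equation} has at least $\exp(-O_{a_i}(\cL(\alpha)))\,p^{s-1}$ solutions
in $A^s$.
\end{theorem}

\begin{corollary}\label{dense bound}
Fix an equation \eqref{equation} with $s\geq4$, and let $N$ be large in terms of
the $a_i$. If \eqref{equation} has no solution in distinct elements of
$A\subset[N]$, then
\[
|A|\leq N\exp\big(-\Omega_{a_i}\big((\log N)^{1/3}(\log\log N)^{-4/3}\big)\big).
\]
\end{corollary}

For comparison, Schoen and Sisask \cite{SS} have exponent $1/7$ for the equation
$x+y+z=3w$, Ko\'sciuszko \cite{Kos} approaches $1/6$ for long equations, and
Raghavan \cite{Rag} has $1/6-o(1)$ for three-term progressions. Behrend's
construction \cite{Beh} rules out any exponent above $1/2$.

Prendiville asked whether a power of $\log N$ can be saved for Sidon sets. We do
not settle this. We do show that such a saving is impossible uniformly in $g$,
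so that the double logarithm in Corollary \ref{sidon bound} is necessary and the
best exponent there lies between $1/3$ and $1/2$.

\begin{theorem}\label{example}
Let $N$ be large and put $g=18\log N$. There is a set $S\subset[N]$, with
$r_S(n)\leq g$ for all $n\neq0$ and
\[
|S|\geq(gN)^{1/2}\exp\big(-O\big((\log\log N)^{1/2}\big)\big),
\]
in which every solution to $x_1+x_2+x_3+x_4=4x_5$ has $x_1=\dots=x_5$.
\end{theorem}

Let us indicate where the exponent $1/3$ comes from. Following Schoen and Sisask,
we pass to a Bohr set on which $A$ has no density increment, and show that sums
of two pieces of $A$ are equidistributed there. If two measures have densities
$e^{-\lambda}$ and $e^{-L}$, then their convolution is almost periodic along a
Bohr set of rank roughly $\lambda L$ (Lemma \ref{periods}). Rather than apply
this once with $\lambda=L$, we apply it repeatedly. Each application smooths the
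first measure, and either halves $\lambda$ or produces an increment by a factor
$e^{\Omega(\lambda)}$. In the former case we keep the smoothed measure and
discard the new frequencies. Each unit of logarithmic density therefore costs
only about $L$ frequencies. We finish with rank $L^{2+o(1)}$ and radius
$\exp(-L^{1+o(1)})$.

Lemma \ref{periods} descends from the sampling method of Croot and Sisask
\cite{CS}, combined with Chang's lemma as in Sanders \cite{San}. Its proof
includes an entropy version of an iteration due to Konyagin (see
\cite{SanSurvey}), and controls sampling error by mutual information, as is done
in learning theory \cite{XR}. Sanders' bounds have very recently been improved by
Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}, the latter working
as we do in total variation; see also Polcyn, Reiher and Schoen \cite{PRS}. We
have not compared our bounds with theirs in detail, and claim no priority for the
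rank bound in Lemma \ref{periods}. We prove it in full, since we need to track
how both rank and radius depend on $\lambda$. Paying for a loss of radius with a
proportionate increment is also a feature of \cite{Rag}.

\subsection*{Paper organisation}
In \S\ref{transference section} we derive Theorem \ref{main} from Theorem
\ref{dense}. The latter is proved in \S\ref{dense section}, assuming the
almost-periodicity lemma established in
\S\S\ref{periods section}--\ref{chang section}. Theorem \ref{example} is proved
in \S\ref{example section} and the corollaries in \S\ref{corollaries section}.

\subsection*{Notation}

\subsubsection*{Standard conventions}
Put $[N]=\{1,\dots,N\}$ and $G=\Z/p\Z$, with $p$ prime. Norms and convolutions on
$G$ are taken with respect to counting measure. We write $e_p(x)=e^{2\pi ix/p}$
and $\hat f(\xi)=\sum_xf(x)e_p(\xi x)$. A \emph{measure} always means a
probability mass function on $G$. The uniform measure on $A$ is $\mu_A$, and
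$\nu^{*k}$ is the $k$-fold convolution of $\nu$. We write
$c\cdot A=\{cx:x\in A\}$. The symbols $O$, $\Omega$, $\ll$, $\gg$ have their
usual meanings, and in \S\ref{transference section}, \S\ref{dense section} and
\S\ref{corollaries section} the implied constants may depend on the $a_i$.

\subsubsection*{Bohr sets}
For non-empty $\Gamma\subset G$ and $\rho>0$, the Bohr set of \emph{rank}
$d=|\Gamma|$ and \emph{radius} $\rho$ is
\[
B=B(\Gamma,\rho):=\{x\in G:\norm{\xi x/p}_{\mathbb T}<\rho\text{ for all }\xi\in\Gamma\},
\]
where $\norm{\cdot}_{\mathbb T}$ is the distance to the nearest integer. Its
\emph{dilates} $B_\tau:=B(\Gamma,\tau\rho)$ satisfy
$B_\tau+B_{\tau'}\subset B_{\tau+\tau'}$. It is \emph{regular} if
\[
(1-100d|\tau|)|B|\leq|B_{1+\tau}|\leq(1+100d|\tau|)|B|
\qquad\text{whenever }|\tau|\leq1/(100d).
\]
When $\rho\leq1$ we have $|B|\geq\rho^dp$, and for each $0<\tau\leq1$ the dilate
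$B_{\tau'}$ is regular for some $\tau'\in[\tau/2,\tau]$; see
\cite[\S4.4]{TV}. For $c\in G\setminus\{0\}$, the set $c\cdot B$ is a Bohr set of
the same rank and radius, and is regular if $B$ is.

\subsubsection*{Entropy}
We write $H$ for Shannon entropy and $I$ for mutual information, using natural
logarithms. Recall that
$-\log\norm{\mu}_\infty\leq H(\mu)\leq\log|\supp\mu|$. Pinsker's inequality says
that the joint law of $(x,y)$ lies within $\sqrt{2I(x;y)}$ of the product of its
marginals, in $\ell^1$. We also need the inequality of Kaimanovich and Vershik
\cite{KV}: for any three measures,
\begin{equation}\label{KV}
0\leq H(\mu*\omega*\nu)-H(\mu*\omega)\leq H(\mu*\nu)-H(\mu).
\end{equation}

\section{The transference argument}\label{transference section}

Here we take Theorem \ref{dense} for granted. The next lemma is the argument of
\cite{Pre}, which builds on Helfgott and de Roton \cite{HdR}, arranged so as to
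be uniform in $g$. We write $x_+=\max\{x,0\}$.

\begin{lemma}[Transference]\label{transference}
For each equation \eqref{equation} with $s\geq5$ there is a constant $C$ with the
following property. Let $0<\delta\leq1$, $g\geq1$ and
$N\geq X:=\exp\exp(C\cL(\delta))$. Suppose that $S\subset[N]$ satisfies
\[
|S|\geq\delta(gN)^{1/2},\qquad E(S)\leq3g|S|^2,\qquad
\sum_n(r_S(n)-g)_+\leq|S|^2/X.
\]
Then \eqref{equation} has at least $\exp(-C\cL(\delta))|S|^s/N$ solutions in
distinct elements of $S$.
\end{lemma}

\begin{proof}
Put $a=\sum_i|a_i|$ and take a prime $p\in(aN,2aN]$. Reducing $S$ modulo $p$
changes neither its solutions to \eqref{equation} nor its difference counts. Set
$\mu=\mu_S$ and $K=pg/|S|^2\ll\delta^{-2}$, so that
\begin{equation}\label{fourth moment}
\sum_\xi|\hat\mu(\xi)|^4=pE(S)/|S|^4\leq3K.
\end{equation}
Let $\eps=\exp(-C_1\cL(\delta))$, with $C_1$ to be chosen, and define
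\[
\Gamma=\{\xi:|\hat\mu(\xi)|\geq\eps\},\qquad B=B(\Gamma,\eps),\qquad f=\mu*\mu_B.
\]
By \eqref{fourth moment} we have $|\Gamma|\leq3K\eps^{-4}$. Hence
$p/|B|\leq\eps^{-|\Gamma|}\leq X$, provided that $C$ is large in terms of $C_1$.
Since $\mu_B*\mu_B$ has total mass one and is bounded by $1/|B|$,
\[
p\norm f_2^2=\frac p{|S|^2}\sum_nr_S(n)\,(\mu_B*\mu_B)(n)
\leq K+\frac p{|B|X}\leq K+1.
\]
At least half the mass of $f$ lies on $A=\{x:f(x)\geq1/(2p)\}$, so
Cauchy--Schwarz gives $|A|\geq p/(4K+4)\gg\delta^2p$. Write
\[
T(h):=\sum_{a_1x_1+\dots+a_sx_s=0}\ \prod_ih(x_i)
=\frac1p\sum_\xi\prod_i\hat h(a_i\xi).
\]
Theorem \ref{dense} shows that $pT(f)\geq\exp(-O(\cL(\delta)))$, where the
implied constant is independent of $C_1$.

Treating $\xi\in\Gamma$ and $\xi\notin\Gamma$ separately, we find that
$|\hat\mu(\xi)-\hat f(\xi)|\leq2\pi\eps$ for all $\xi$. Also
$|\hat f|\leq|\hat\mu|\leq1$. Telescope the product, and in each term apply
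H\"older's inequality and \eqref{fourth moment} to four of the remaining $s-1$
factors. This gives $p|T(\mu)-T(f)|\leq6\pi sK\eps$. If $C_1$ is large enough, it
follows that $S$ contains at least $\exp(-O(\cL(\delta)))|S|^s/N$ solutions.

It remains to discard solutions with $x_i=x_j$ for some $i\neq j$. Single out
three variables other than $x_i$ and $x_j$. The rest can be chosen in at most
$|S|^{s-4}$ ways. By orthogonality and H\"older's inequality, each choice extends
to at most $E(S)^{3/4}$ solutions. We therefore discard
\[
\ll|S|^{s-4}(g|S|^2)^{3/4}\leq\delta^{-5/2}N^{-1/4}\,|S|^s/N
\]
solutions, which is negligible as $N\geq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be as in Lemma \ref{transference}. We may suppose that $\eta\leq1/(2X)$
and $N\geq16\delta^{-2}X^2$, since otherwise one of the first two alternatives
holds. Then $|S|\geq4X$ and
\begin{align*}
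\sum_n(r_S(n)-1)_+&\leq|S|+\sum_{n\neq0}r_S(n)(r_S(n)-1)\\
&=E(S)-2|S|^2+2|S|\leq\eta|S|^2+2|S|\leq|S|^2/X.
\end{align*}
The lemma applies with $g=1$ and yields the third alternative.
\end{proof}

\section{Counting solutions in dense sets}\label{dense section}

Our one ingredient is the following, whose proof is postponed to
\S\ref{periods section}.

\begin{lemma}[Almost-periodicity]\label{periods}
Let $B$ be a Bohr set of rank $d$ and radius $\rho\leq1$. Let $\lambda,L\geq1$
and $0<\eps\leq1/2$. Suppose that the measures $\mu$ and $\omega$ satisfy
\[
|\supp\mu+B|\norm\mu_\infty\leq e^\lambda\quad\text{and}\quad
|\supp\omega+B|\norm\omega_\infty\leq e^L.
\]
Then there is a regular Bohr set $V\subset B$ with
\[
\norm{\mu*\omega-\mu*\mu_V*\omega}_1\leq\eps,
\]
whose rank is at most $d+O(\eps^{-2}\lambda L\log(\lambda/\eps))$ and whose
radius is at most $\rho$ and $\gg\rho e^{-\lambda}\eps^5/(d^2\lambda^3L)$.
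\end{lemma}

\begin{proof}[Proof of Theorem \ref{dense}]
Put $L=3+\log(1/\alpha)$ and $\theta=1/(1000s)$. Let $C_0$ be large in terms of
the $a_i$, and let $K$ be large in terms of $C_0$ and $s$.

\smallskip
\noindent\emph{Step 1: choosing a Bohr set.}
For a regular Bohr set $B$ of rank $d$ and radius $\rho\leq1$, define
$\alpha(B):=\norm{1_A*\mu_B}_\infty\in[\alpha,1]$ and
\[
\Phi(B):=\log\alpha(B)-\frac d{KL(\log L)^3}-\frac{\log(1/\rho)}{K\log L}.
\]
Fix $B$ for which $\Phi(B)$ is within $\theta/2$ of its supremum, and write
$\alpha_*=\alpha(B)$. Comparison with $G=B(\{0\},1)$ gives $\Phi(B)\geq-L$, so
\begin{equation}\label{rank radius}
d\leq KL^2(\log L)^3\quad\text{and}\quad\log(1/\rho)\leq KL\log L.
\end{equation}
For $\lambda\geq1$, call a regular Bohr set \emph{$\lambda$-admissible} if its
rank is at most $d+C_0\lambda L(\log L)^3$ and its radius lies in
$[\rho e^{-\lambda}(dL)^{-C_0},1]$. For such a set $V$, our choice of $B$ gives
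\[
\log\frac{\alpha(V)}{\alpha_*}\leq\frac\theta2+\frac{C_0\lambda}K
+\frac{\lambda+C_0\log(dL)}{K\log L}.
\]
By \eqref{rank radius} we have $\log(dL)\leq\log K+6\log L$. As $K$ is large, we
conclude that
\begin{equation}\label{spread}
\alpha(V)\leq e^{\theta\lambda}\alpha_*\qquad
\text{whenever $V$ is $\lambda$-admissible.}
\end{equation}
Note that if $V$ is $\lambda$-admissible then so is $c\cdot V$ for $c\neq0$.

\smallskip
\noindent\emph{Step 2: localising the variables.}
This step is a standard averaging argument, going back to Bourgain \cite{Bou}.
Put $q=a_1\cdots a_s$ and $\tau=\theta/(100ds|q|)$. Let $B'$ be a regular dilate
of $B$, and $B''$ a regular dilate of $B'$, both by factors in $[\tau/2,\tau]$.
Define
\[
D=q\cdot B',\qquad D'=q\cdot B''\subset D_\tau,\qquad D^+=D_{1+s\tau}.
\]
By regularity, $|D^+|\leq e^\theta|D|$. Let $P_i=a_i^{-1}\cdot D$ for $i\leq2$
and $P_i=a_i^{-1}\cdot D'$ for $i\geq3$. Each $P_i$ is $1$-admissible and is
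contained in $B_{|q|\tau}$.

Choose $x_0$ with $|A\cap(x_0+B)|=\alpha_*|B|$. The set $x_0+B_{1+|q|\tau}$ has
at most $e^\theta|B|$ elements, and the sum of $1_A*\mu_{P_i}$ over it is at
least $\alpha_*|B|$. So there is an $x$ with
$\sum_i1_A*\mu_{P_i}(x)\geq se^{-\theta}\alpha_*$. By \eqref{spread}, no summand
exceeds $e^\theta\alpha_*$, whence every summand is at least
$(1-3s\theta)\alpha_*$. Thus the sets $A_i:=(A-x)\cap P_i$ satisfy
\begin{equation}\label{pieces}
|A_i|\geq e^{-1/100}\alpha_*|P_i|\qquad(1\leq i\leq s).
\end{equation}
Let $\sigma_i$ be the uniform measure on $a_i\cdot A_i$. It is supported on $D$
if $i\leq2$, and on $D'$ otherwise.

\smallskip
\noindent\emph{Step 3: repeated smoothing.}
Fix $i\in\{1,2\}$ and write $\omega=\sigma_{i+2}$. We shall find a measure
$\phi$, supported on $D_{1+\tau}$, with
\begin{equation}\label{flat model}
\norm\phi_\infty\leq e^{\theta+1/100}/|D|\quad\text{and}\quad
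\norm{\sigma_i*\omega-\phi*\omega}_1\leq1/10.
\end{equation}
Set
\[
n=\lceil\log_2L\rceil,\qquad\lambda_j=2^{n-j},\qquad
\eps=\frac1{10(n+1)},\qquad W=D'_{\tau/(n+1)}.
\]
From \eqref{pieces} and the regularity of $D'$ we obtain
$|\supp\omega+W|\norm\omega_\infty\leq e^L$.

Starting from $\phi_0=\sigma_i$, we construct measures
$\phi_{j+1}=\phi_j*\mu_{V_j}$ for $0\leq j\leq n$, where each $V_j$ is contained
in $W$. For $j\leq n$ the set $\supp\phi_j+W$ then lies in $D_{1+\tau}$, which
has at most $e^\theta|D|$ elements. Suppose that
\begin{equation}\label{induction}
|\supp\phi_j+W|\norm{\phi_j}_\infty\leq e^{\lambda_j},
\end{equation}
as is the case for $j=0$ by \eqref{pieces}. Lemma \ref{periods} provides a
regular Bohr set $V_j\subset W$ such that
\[
\norm{\phi_j*\omega-\phi_{j+1}*\omega}_1\leq\eps.
\]
We have $\lambda_j\leq2L$ and $\eps^{-1}\ll\log L$, while $W$ has rank $d$ and
radius $\gg\rho/(d^3\log L)$. None of these implied constants involves $C_0$ or
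$K$. So $V_j$ is $\lambda_j$-admissible, provided that $C_0$ is large.

Now $\phi_{j+1}$ is the convolution of $\sigma_i*\mu_{V_j}$ with a measure.
Hence \eqref{spread} and \eqref{pieces} give
\[
\norm{\phi_{j+1}}_\infty\leq\norm{\sigma_i*\mu_{V_j}}_\infty
\leq\frac{\alpha(a_i^{-1}\cdot V_j)}{|A_i|}
\leq\frac{e^{\theta\lambda_j+1/100}}{|D|}.
\]
Observe that this bound involves only $V_j$, and not the earlier Bohr sets. If
$j<n$ then $\theta\lambda_j+1/100+\theta\leq\lambda_j/2$, so \eqref{induction}
holds for $j+1$ and the construction continues. Since $\lambda_n=1$, the measure
$\phi=\phi_{n+1}$ satisfies \eqref{flat model}.

\smallskip
\noindent\emph{Step 4: counting.}
Let $F_1=\sigma_1*\sigma_3$ and $F_2=\sigma_2*\sigma_4*\dots*\sigma_s$. By
\eqref{flat model}, each $F_i$ is within $1/10$ in $\ell^1$ of a measure which is
supported on $D^+$ and bounded by $e^{2\theta+1/100}/|D^+|$. Such a measure is
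within $2(e^{2\theta+1/100}-1)\leq1/10$ of $\mu_{D^+}$. Therefore
\[
\sum_y\big(\mu_{D^+}(y)-F_i(y)\big)_+=\tfrac12\norm{\mu_{D^+}-F_i}_1\leq\tfrac18,
\]
and $F_i\geq1/(2|D^+|)$ on at least three quarters of $D^+$. As $D^+$ is
symmetric,
\[
F_1*F_2(0)\geq\frac1{8|D^+|}\geq\frac1{8p}.
\]
It follows that $A_1\times\dots\times A_s$ contains at least
$(\alpha|D'|/2)^s/(8p)$ solutions to \eqref{equation}. Adding $x$ to each
variable turns these into solutions in $A$. Finally, \eqref{rank radius} gives
\[
|D'|\geq(\rho\tau^2/4)^dp\geq\exp\big(-O(L^3(\log L)^4)\big)p.\qedhere
\]
\end{proof}

\section{An almost-periodicity lemma}\label{periods section}

Let $t$ be uniformly distributed on a Bohr set $W$, and let $Z$ be a random
variable taking finitely many values, which we think of as partial information
about $t$. Draw $t'$ from the conditional law of $t$ given $Z$, independently of
everything else given $Z$, and write $\nu_Z$ for the law of $t-t'$. This measure
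is supported on $W_2$, and
\begin{equation}\label{nu hat}
\hat\nu_Z(\xi)=\E\,\big|\E[e_p(\xi t)\mid Z]\big|^2\in[0,1].
\end{equation}
We need two facts about measures of this form. The first says that revealing
noisy copies of $t$ produces almost-periods.

\begin{lemma}[Sampling]\label{sampling}
Let $y_1,\dots,y_m$ have law $\omega$ and be independent of each other and of
$(t,Z)$. Put $Z'=(Z,t+y_1,\dots,t+y_m)$ and $\nu=\nu_{Z'}$. Then
\begin{equation}\label{cost}
I(t;Z')\leq I(t;Z)+m\big[H(\omega*\nu_Z)-H(\omega)\big].
\end{equation}
Moreover, for every measure $\mu$ and every integer $k\geq1$,
\begin{equation}\label{error}
\norm{\mu*\omega-\mu*\nu^{*k}*\omega}_1^2\leq
\frac{2k}m\big[H(\mu*\nu^{*k})-H(\mu)\big].
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule and subadditivity,
\begin{align*}
I(t;Z')-I(t;Z)&=H(t+y_1,\dots,t+y_m\mid Z)-mH(\omega)\\
&\leq m\big[H(t+y_1\mid Z)-H(\omega)\big].
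\end{align*}
If $t'$ is the conditional copy of $t$ given $Z$, then
\[
H(t+y_1\mid Z)=H(t-t'+y_1\mid Z,t')\leq H(\omega*\nu_Z).
\]
This proves \eqref{cost}.

Now let $t'$ be instead the conditional copy of $t$ given $Z'$, and put
$u=t-t'$. The pairs $(t,Z')$ and $(t',Z')$ have the same law. Since $t+y_i$ is a
coordinate of $Z'$, the variable $u+y_i=(t+y_i)-t'$ has the same law as
$(t+y_i)-t$, namely $\omega$. Let $x$ have law $\mu$ and be independent of all
these variables. Then $(x+u)+y_i$ has law $\mu*\omega$, while $x+u$ has law
$\mu*\nu$. The independence of the $y_i$ gives
\begin{align*}
\sum_{i=1}^mI(y_i;x+u)&\leq I(y_1,\dots,y_m;x+u)\\
&\leq H(x+u)-H(x+u\mid u,y_1,\dots,y_m)=H(\mu*\nu)-H(\mu).
\end{align*}
Choose $i$ for which $I(y_i;x+u)$ is least, and apply Pinsker's inequality to the
pair $(x+u,y_i)$. Pushing forward by addition does not increase $\ell^1$
distance, so we obtain \eqref{error} with $k=1$. For general $k$, apply this case
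to $\mu*\nu^{*j}$ for $0\leq j<k$, and use the triangle inequality followed by
Cauchy--Schwarz.
\end{proof}

The second fact is proved in \S\ref{chang section}.

\begin{lemma}[Local Chang]\label{chang}
Suppose that $W$ is regular, of rank $d$ and radius $\rho\leq1$, and that
$I(t;Z)\leq r$, where $r\geq1$. For any $0<\kappa\leq1$ there is a regular Bohr
set $V\subset W$, of rank at most $d+21r$ and of radius at most $\rho$ and
$\gg\rho\kappa/(d^2r)$, such that
\[
|e_p(\xi v)-1|\leq\kappa\qquad\text{whenever $v\in V$ and }\hat\nu_Z(\xi)\geq1/2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{periods}]
Let $2^J$ be the least power of two which is at least $4\lambda/\eps$, and put
$M=\lceil128J\lambda/\eps^2\rceil$. Take $t$ uniform on a regular dilate
$W=B_\tau$ with $\tau\in[2^{-J-4},2^{-J-3}]$. Let $Z_0$ be constant, and put
$\nu_0=\nu_{Z_0}$, $\mu_0=\mu$ and $\omega_0=\omega$. For $1\leq j\leq J$, form
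$Z_j$ from $Z_{j-1}$ as in Lemma \ref{sampling}, using $2^jM$ fresh samples from
$\omega_{j-1}$. Then set
\[
\nu_j=\nu_{Z_j},\qquad\mu_j=\mu_{j-1}*\nu_j^{*2^j},\qquad
\omega_j=\omega_{j-1}*\nu_j^{*2^j}.
\]
Fewer than $2^{J+1}$ factors are added to each of $\mu$ and $\omega$, all
supported on $B_{2\tau}$. Hence $\supp\mu_J\subset\supp\mu+B_{1/2}$, and likewise
for $\omega_J$ and $\omega*\nu_0$. Our hypotheses now give
\begin{equation}\label{budget}
H(\mu_J)-H(\mu)\leq\lambda,\qquad H(\omega_J)-H(\omega)\leq L,\qquad
H(\omega*\nu_0)-H(\omega)\leq L.
\end{equation}

We first bound the information revealed. By \eqref{KV}, successive convolutions
with $\nu_j$ add non-increasing amounts of entropy, so for $j\geq1$
\[
H(\omega_j*\nu_j)-H(\omega_j)\leq2^{-j}\big[H(\omega_j)-H(\omega_{j-1})\big].
\]
The factor $2^{-j}$ offsets the growing number of samples. Indeed, \eqref{cost}
and \eqref{budget} yield
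\begin{equation}\label{information}
I(t;Z_J)\leq2ML+\sum_{j=1}^{J-1}2M\big[H(\omega_j)-H(\omega_{j-1})\big]\leq4ML.
\end{equation}

Next we bound the error. By \eqref{error},
\[
\norm{\mu_{j-1}*\omega_{j-1}-\mu_j*\omega_{j-1}}_1^2
\leq\frac2M\big[H(\mu_j)-H(\mu_{j-1})\big].
\]
Convolving the difference on the left with $\nu_j^{*2^j}$ shows that the same
bound holds for $\norm{\mu_j*\omega_{j-1}-\mu_j*\omega_j}_1^2$. Summing over $j$
with Cauchy--Schwarz and \eqref{budget}, we get
\begin{equation}\label{close}
\norm{\mu*\omega-\mu_J*\omega_J}_1\leq2\sqrt{2J\lambda/M}\leq\eps/4.
\end{equation}

Apply Lemma \ref{chang} to $Z_J$, with $r=4ML$ and $\kappa=\eps e^{-\lambda}/2$.
Since $2^J\ll\lambda/\eps$ and $r\ll\eps^{-2}\lambda L\log(\lambda/\eps)$, the
resulting Bohr set $V$ has the required rank and radius. Our choice of $J$
ensures that $2\cdot2^{-2^J}\leq\kappa$. Hence for $v\in V$ and every $\xi$,
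whether or not $\hat\nu_J(\xi)\geq1/2$, we have
\[
|\hat\mu_J(\xi)|\,|e_p(\xi v)-1|
\leq|\hat\mu(\xi)|\,\hat\nu_J(\xi)^{2^J}|e_p(\xi v)-1|\leq\kappa|\hat\mu(\xi)|.
\]
By Parseval, $\norm{\mu_J(\cdot-v)-\mu_J}_2\leq\kappa\norm\mu_2$. This difference
is supported on $\supp\mu+B$, and $\norm\mu_2^2\leq\norm\mu_\infty$, so
\[
\norm{\mu_J(\cdot-v)-\mu_J}_1\leq\kappa e^{\lambda/2}\leq\eps/2.
\]
Averaging over $v$ gives $\norm{\mu_J*\omega_J-\mu_J*\mu_V*\omega_J}_1\leq\eps/2$.
Two applications of \eqref{close} complete the proof.
\end{proof}

\section{A local version of Chang's lemma}\label{chang section}

Lemma \ref{chang} is a variant of Sanders' local form \cite{San} of Chang's lemma
\cite{Cha}, with entropy in place of density; compare \cite{IMR}. We use the
customary Riesz product.

\begin{proof}[Proof of Lemma \ref{chang}]
Put $n=\lceil21r\rceil$ and $\tau=1/(200dn)$. Let $W'$ be a regular dilate of $W$
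by a factor in $[\tau/2,\tau]$, and define
\[
\beta=\mu_{W_{1+2n\tau}}*\mu_{W'}^{*2n},\qquad
\Sigma=\{\xi:|\hat\mu_{W'}(\xi)|\geq1/2\}.
\]
On $W$ we have $\beta=1/|W_{1+2n\tau}|$, so $\mu_W\leq2\beta$ by regularity. Off
$\Sigma$ we have $|\hat\beta|\leq4^{-n}$.

Let $\Delta=\{\xi:\hat\nu_Z(\xi)\geq1/2\}$. Call $\Lambda\subset\Delta$
\emph{independent} if no combination of its elements with coefficients in
$\{0,\pm1\}$, not all zero, lies in $\Sigma$. We claim that there is no
independent set of size $n$. Suppose that $\Lambda$ is one. For each value $z$ of
$Z$, put $c_\xi(z)=\E[e_p(\xi t)\mid Z=z]$ and
\[
R_z(x)=\prod_{\xi\in\Lambda}
\Big(1+\tfrac12\operatorname{Re}\big(\overline{c_\xi(z)}e_p(\xi x)\big)\Big)>0.
\]
Expanding the product shows that $\sum_x\beta(x)R_z(x)\leq1+3^n4^{-n}\leq2$, so
the mean of $R_z$ over $W$ is at most $4$. By Jensen's inequality,
\[
\E[\log R_z(t)\mid Z=z]\leq\log|W|-H(t\mid Z=z)+\log4.
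\]
Since $\log(1+y)\geq y-y^2$ for $|y|\leq1/2$, the left-hand side is at least
$\frac14\sum_{\xi\in\Lambda}|c_\xi(z)|^2$. Averaging over $z$ and recalling
\eqref{nu hat}, we obtain $n/8\leq r+\log4$. This contradicts $n\geq21r$ and
proves the claim.

Now let $\Lambda$ be a maximal independent set, so that $|\Lambda|\leq n-1\leq21r$.
As $\Sigma$ is symmetric and contains $0$, each $\xi\in\Delta$ is the sum of an
element of $\Sigma$ and a $\{0,\pm1\}$-combination of $\Lambda$. Let $\rho'$ be
$\kappa/(800d)$ times the radius of $W'$. Adjoin $\Lambda$ to the frequencies of
$W$, and let $V$ be a regular Bohr set with these frequencies and with radius in
$[\rho'/2,\rho']$.

For $v\in V$, the regularity of $W'$ gives
$\norm{\mu_{W'}(\cdot-v)-\mu_{W'}}_1\leq\kappa/4$. Taking Fourier transforms, we
see that $|e_p(\xi v)-1|\leq\kappa/2$ for $\xi\in\Sigma$. For a
$\{0,\pm1\}$-combination $\xi$ of $\Lambda$, we have
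$|e_p(\xi v)-1|\leq2\pi n\rho'\leq\kappa/2$. The result follows from the triangle
inequality.
\end{proof}

\section{A solution-free set with few repeated differences}\label{example section}

We nest random affine images of Behrend sets at a sequence of scales. This is
akin to the Cantor constructions of Shmerkin \cite{Shm} and of Liang and Pramanik
\cite{LP}, which use random translates to obtain Fourier decay. Here we also
dilate at random, in order to control every difference. In this section a
\emph{solution} is a solution to $x_1+x_2+x_3+x_4=4x_5$.

We use two standard results. Behrend's construction \cite{Beh}, with the base
enlarged to prevent carries, gives a subset of $[M]$ of size
$M\exp(-O(\sqrt{\log M}))$ with only constant solutions. McDiarmid's inequality
\cite{McD} concerns a function of independent variables which changes by at most
$c_i$ when the $i$th variable is altered. Such a function deviates from its mean
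by $u$ or more with probability at most $2\exp(-2u^2/\sum_ic_i^2)$.

\begin{proof}[Proof of Theorem \ref{example}]
Take a prime $p\in[N/2,N]$. It suffices to work in $G$, since we may then pass to
representatives in $[p]$. Define
\[
M_1=\lceil(\log p)^4\rceil,\qquad M_{j+1}=\min\{M_j^2,\lfloor p/20\rfloor\},
\]
stopping at the first $J$ with $M_J=\lfloor p/20\rfloor$. Then
$2\leq J\ll\log\log p$. Put $\ell_j=\lfloor p/(20M_j)\rfloor$, so that
$\ell_J=1$. Take a Behrend set $E_j\subset[M_j]$, and let $\Omega_j\subset G$ be
the union of the \emph{cells}
\[
\{4\ell_je+i:0\leq i<\ell_j\}\qquad(e\in E_j).
\]
These integers are smaller than $p/4$, so a solution in $\Omega_j$ is a solution
over $\Z$. It then satisfies $4\ell_j|e_1+e_2+e_3+e_4-4e_5|<4\ell_j$, and so lies
in a single cell. Write $\beta_j=|\Omega_j|/p$ and
$\gamma_j=\beta_1\cdots\beta_j$. The growth of the $M_j$ gives
\begin{equation}\label{gamma}
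\gamma_j\geq\exp\big(-O\big(\sqrt{\log M_j}\big)\big).
\end{equation}

We construct sets $S_1\supset\dots\supset S_J$. Each $S_j$ is partitioned into
parts of size at most $\ell_j$, in such a way that every solution in $S_j$ lies
in a single part. Moreover
\begin{equation}\label{invariants}
|S_j|\geq\big(1-\tfrac1J\big)^{j-1}\gamma_jp,\qquad
\max_{n\neq0}r_{S_j}(n)\leq\big(1+\tfrac1J\big)^{j-1}\beta_1^{-1}\gamma_j^2p.
\end{equation}
We begin with $S_1=\Omega_1$, partitioned into its cells.

Given $S_{j-1}$, choose independently for each part $P$ a uniformly random affine
bijection $\psi_P$ of $G$. Retain $x\in P$ if $\psi_P(x)\in\Omega_j$, and
subdivide what remains of $P$ according to the cell containing $\psi_P(x)$.
Affine maps preserve solutions, so the new partition has the required properties.

Each point is retained with probability $\beta_j$. Each pair of distinct points,
whether or not they share a part, is retained with probability at most
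$\beta_j^2$. Hence
\[
\E|S_j|=\beta_j|S_{j-1}|\quad\text{and}\quad
\E\,r_{S_j}(n)\leq\beta_j^2r_{S_{j-1}}(n)\qquad(n\neq0).
\]
Altering $\psi_P$ changes any one of these quantities by at most $2|P|$, and
$\sum_P|P|^2\leq p^2/M_{j-1}$. So the probability that a given one deviates from
its mean by $\gamma_j^2p/(4J)$ or more is at most
\[
2\exp\big(-\gamma_j^4M_{j-1}/(32J^2)\big)\leq2\exp\big(-M_{j-1}^{1/2}\big)
\leq2\exp\big(-(\log p)^2\big).
\]
Here we have used \eqref{gamma} and $M_j\leq M_{j-1}^2$. By the union bound, some
choice of the $\psi_P$ avoids all $p$ deviations. Since $(1-1/J)^J\geq1/4$, this
choice satisfies \eqref{invariants}.

The parts of $S_J$ are singletons, so $S_J$ has only constant solutions. By
\eqref{invariants}, it has at least $\gamma_Jp/4$ elements, and each non-zero
difference occurs at most $R:=3\beta_1^{-1}\gamma_J^2p$ times. Note that
$R=p^{1-o(1)}$.

Finally, form $S$ by keeping each element of $S_J$ independently with probability
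$((\log p)/R)^{1/2}$. For $n\neq0$, the pairs $\{x,x+n\}$ are the edges of a
cycle, and so split into three matchings. The number of surviving pairs in each
matching is binomial with mean at most $\log p$. By Chernoff's bound, it exceeds
$6\log p$ with probability at most $2^{-6\log p}\leq p^{-4}$. Also $|S|$ is at
least half its mean with probability $1-o(1)$. There is therefore an outcome with
$r_S(n)\leq18\log p$ for all $n\neq0$ and
\[
|S|\gg(\beta_1p\log p)^{1/2}.
\]
As $\beta_1\geq\exp(-O(\sqrt{\log\log N}))$, this is the set we seek.
\end{proof}

\section{Proof of corollaries}\label{corollaries section}

We use the elementary fact that if $y$ is large and $y\ll\cL(\delta)$, then
\begin{equation}\label{invert}
\log(1/\delta)\gg y^{1/3}(\log y)^{-4/3}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{sidon bound}]
We may assume that $S$ is non-empty. Put $\delta=\min\{1,|S|(gN)^{-1/2}\}$, and
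let $X$ be as in Lemma \ref{transference}. The bound on $r_S$ gives
\[
E(S)\leq2g|S|^2\quad\text{and}\quad\sum_n(r_S(n)-g)_+\leq|S|.
\]
If $N\geq\delta^{-2}X^2$ then $|S|\geq X$, and the lemma supplies a solution in
distinct variables. So $N<\delta^{-2}X^2$, whence $\log\log N\ll\cL(\delta)$. By
\eqref{invert} we have $\delta<1$, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense bound}]
Embed $A$ in $G$, with $p$ as in the proof of Lemma \ref{transference}, and put
$\alpha=|A|/p$, which we may assume is positive. There are only $O(p^{s-2})$
solutions in $G^s$ with a repeated variable. Theorem \ref{dense} therefore forces
$\log N\ll\cL(\alpha)$, and we conclude by \eqref{invert}.
\end{proof}

\end{document}
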